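\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ut}{\widetilde{\mathcal U}^{ns}_{g,n}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\DeclareMathOperator{\Spec}{Spec}
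\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\gr}{gr}

\title[Curves and $A_\infty$-structures via the Krichever map]
{Curves with nonspecial divisors and $A_\infty$-structures:
a direct proof via the Krichever map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk proved that, away from small characteristics, curves of arithmetic
genus $g$ with $n$ marked points forming an ample nonspecial divisor, and with
tangent vectors at these points, are classified by an affine scheme over the
Grassmannian $G(n-g,n)$. He identified this scheme with the moduli space of
minimal $A_\infty$-structures on a family of finite-dimensional algebras. We give
a short proof of both statements. The inverse map is constructed directly, over
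any commutative ring: the affine coordinate ring of the curve, with its Laurent
expansions, is read off from $n+1$ explicit twisted complexes.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the correspondence between pointed curves and
$A_\infty$-algebras, found in genus one by Lekili and Perutz \cite{LPer} and
developed in all genera by Polishchuk \cite{P-ainf,P}. We give a new proof of the
main theorem of \cite{P}, which deals with curves of genus $g$ with $n\ge g$
marked points. The original proof compares the deformation theories of two moduli
problems at their most degenerate points. We construct instead the curve attached
to an arbitrary $A_\infty$-structure.

Fix $n\ge1$ and $0\le g\le n$. An object of the stack $\Ut$ over a commutative
ring $R$ is a triple $(C,p_\bullet,v_\bullet)$ of the following kind. The scheme
$C$ is flat, proper and finitely presented over $R$, and its geometric fibers are
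reduced connected curves of arithmetic genus $g$. The sections $p_1,\ldots,p_n$
are disjoint and lie in the smooth locus. Each $v_i$ is a nonzero tangent vector
at $p_i$, that is, a generator of $H^0(\OO(p_i)/\OO)$. Finally, the divisor
$D=p_1+\ldots+p_n$ is ample and satisfies $H^1(\OO(D))=0$ on every fiber.

By cohomology and base change, $H^0(C,\OO)=R$, the module $H^1(C,\OO)$ is
projective of rank $g$, and the coboundary map
$R^n=H^0(\OO(D)/\OO)\to H^1(C,\OO)$ is onto. Its kernel $W$ defines a morphism
$$\pi:\Ut\to G(n-g,n).$$
For $S\sub\{1,\ldots,n\}$ with $|S|=g$, let $U_S\sub G(n-g,n)$ be the open cell
where $W\oplus R^S=R^n$, and put $D_S=\sum_{i\in S}p_i$.

A choice of formal parameters $t_i$ at the points $p_i$ embeds
$\OO(C\setminus D)$ in $\bigoplus_iR((t_i))$. The image is a point of a
subscheme $ASG^{ns}$ of the Sato Grassmannian (Definition \ref{ASG-def}); this is
the Krichever map. The group $\fG$ of substitutions $t_i\mapsto t_i+O(t_i^2)$
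acts on $ASG^{ns}$.

\medskip\noindent
{\bf Theorem A} (see Theorem \ref{moduli-thm}). {\it Work over $\Z$ if $g=0$,
$n\ge2$; over $\Z[1/2]$ if $g\ge1$, $n\ge2$; and over $\Z[1/6]$ if $n=g=1$. In
each of these three cases the following holds.

\noindent
(i) $\Ut$ is a scheme and $\pi$ is affine of finite type. The preimage of $U_S$
is the locus where $H^1(\OO(D_S))=0$.

\noindent
(ii) $\fG$ acts freely on $ASG^{ns}$, and the Krichever map identifies $\Ut$ with
$ASG^{ns}/\fG$.}
\medskip

This is \cite[Thm.\ A]{P}, where part (ii) is proved over $\Q$.

Next, let $W\in G(n-g,n)(R)$. Consider the graded $R$-linear category with objects
$O,P_1,\ldots,P_n$, generated by morphisms $A_i:O\to P_i$ of degree $0$ and
$B_i:P_i\to O$ of degree $1$, subject to the relations
$$A_iB_iA_i=0,\quad B_iA_iB_i=0,\quad A_iB_j=0\ \ (i\ne j),\quad
\sum_i w_iB_iA_i=0\ \ (w\in W).$$
We denote both this category and its total algebra by $E_W$. As an $R$-module,
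$E_W$ is the direct sum of $\Hom^1(O,O)=R^n/W$ and the free module on the
identities and the elements $A_i$, $B_i$, $Y_i:=A_iB_i$. So it is projective and
lives in degrees $0$ and $1$.

A {\it minimal $A_\infty$-structure} on $E_W$ is one with $m_1=0$ and with $m_2$
the given product. A {\it gauge equivalence} is an $A_\infty$-morphism $f$ with
$f_1=\mathrm{id}$. The gauge classes form a functor on schemes over $G(n-g,n)$,
whose Zariski sheafification is denoted by $\MM_\infty$.

For a curve lying over $W$, the sheaf $G=\OO_C\oplus\bigoplus_i\OO_{p_i}$
satisfies $\Ext^*(G,G)=E_W$ (see Section \ref{dg-sec}). Hence the minimal model of
$\mathbf{R}\End(G)$ gives a gauge class $\mu(C,p_\bullet,v_\bullet)$ on $E_W$.

\medskip\noindent
{\bf Theorem B} (see Theorem \ref{ainf-thm}). {\it (i) For every commutative ring
$R$ and every $W\in G(n-g,n)(R)$, the map $\mu$ is a bijection from the
isomorphism classes in $\Ut(R)$ lying over $W$ to the gauge classes of minimal
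$A_\infty$-structures on $E_W$.

\noindent
(ii) In the three cases of Theorem A, $\mu$ is a $\G_m^n$-equivariant isomorphism
$$\Ut\xrightarrow{\ \sim\ }\MM_\infty$$
of schemes, affine of finite type over $G(n-g,n)$. The torus rescales the tangent
vectors on the left, and acts by $A_i\mapsto A_i$, $B_i\mapsto\la_iB_i$ on the
right.}
\medskip

Part (ii) is \cite[Thm.\ B]{P}. Note that part (i) needs no assumption on the
characteristic. For $n=g=1$, over fields and normal Noetherian domains of
characteristic zero, it goes back to \cite{LPer}.

The proof in \cite{P} first represents the two functors separately. It uses
Gr\"obner bases for curves, and for $A_\infty$-structures it uses a quotient
construction together with the Hochschild cohomology of certain special curves. It
then compares six deformation functors at each special curve, and globalizes by
means of a contracting $\G_m$-action. None of these steps is needed here.

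Our starting point is that $\OO_C$ and $\OO_{p_i}$ have two-term resolutions by
the sheaves $\OO(\infty D)$ and $\OO(\infty p_i)/\OO$. The maps between these
sheaves form the triangular ring
$$\begin{pmatrix}\OO(C\setminus D)&0\\
\bigoplus_iR((t_i))&\bigoplus_iR[[t_i]]\end{pmatrix}.$$
These sheaves are infinite iterated extensions of $\OO_C$ and the $\OO_{p_i}$.
Since $E_W$ vanishes in degree $2$, the same extensions can be formed for
{\it any} minimal $A_\infty$-structure. A few long exact sequences show that the
resulting objects have morphisms only in degree $0$, and that these form a
triangular ring of the same shape. This ring gives a point of $ASG^{ns}$, hence a
curve. It also determines the $A_\infty$-structure, because there is no room for
higher products in degree $0$.

Several ingredients come from earlier work. The Krichever correspondence is
classical \cite{SW}. Versions in families appear in \cite{MP,P-krich,BL}, and we
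include a proof of the case we need, by the usual Rees algebra construction.
Canonical formal parameters were used in characteristic zero in
\cite{P-ainf,P-krich}; our normalization differs in needing only square roots.
The sheaf $\OO(\infty D)$ already plays an auxiliary role in the deformation
arguments of \cite{P-ainf,P}.

The closest precedent for our inverse map is \cite{P-sph}, which treats a
different family of algebras. There a filtered algebra is extracted from an
$A_\infty$-structure by iterating a spherical twist, following an idea of van
Roosmalen, and a Hochschild cohomology computation shows that no information is
lost. Our object $L$ is the analog of the limit of those twists. Keeping the
torsion objects $I_i$ next to it is what replaces that computation. The sum of a
localization and the corresponding torsion quotient is a familiar large tilting
object, and endomorphism rings of the above triangular kind are known in that
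context; see \cite{AS,CX,AK}.

Here is the plan of the paper. Section \ref{krich-sec} treats the Krichever
correspondence, and Section \ref{param-sec} proves Theorem A. Section
\ref{gen-sec} collects standard facts about $A_\infty$-categories. In Section
\ref{dg-sec} we express $\mu$ through the triangular ring, in Section
\ref{inverse-sec} we construct the inverse map, and in Section \ref{proof-sec} we
prove Theorem B. No result of \cite{P-ainf,P-krich,P,P-sph} is used in the proofs.

\section{Moduli of curves}

\subsection{The Krichever correspondence}\label{krich-sec}

Put $\HH=\bigoplus_{i=1}^nR((t_i))$, $\HH_{\ge0}=\bigoplus_{i=1}^nR[[t_i]]$ and
$t=(t_1,\ldots,t_n)\in\HH$.

\begin{defi}\label{ASG-def}
$ASG^{ns}(R)$ is the set of $R$-subalgebras $\cA\sub\HH$ such that
$$\cA\cap\HH_{\ge0}=R,\qquad \cA+t^{-1}\HH_{\ge0}=\HH,$$
and $\HH/(\cA+\HH_{\ge0})$ is projective of rank $g$.
\end{defi}

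In terms of the filtration $F_k=\cA\cap t^{-k}\HH_{\ge0}$, these conditions say
that $F_0=R$ and
\begin{equation}\label{gr-eq}
\gr\cA=R\oplus Wx\oplus x^2R^n[x]\ \sub\ R^n[x],\qquad x=t^{-1},
\end{equation}
for some $W\in G(n-g,n)(R)$. We then say that $\cA$ lies over $W$. It follows from
\eqref{gr-eq} that each $F_k$ is finitely generated projective. It also follows
that, for a ring map $R\to R'$, the algebra $\cA\ot_RR'$ embeds in
$\bigoplus_iR'((t_i))$ as a point of $ASG^{ns}(R')$, with filtration
$F_k\ot_RR'$.

A formal parameter $t_i$ at $p_i$ is {\it compatible} with $v_i$ if $t_i^{-1}$ has
polar part $v_i$. Over an affine base, compatible parameters exist and form a
torsor under $\fG(R)$.

\begin{prop}\label{krich-prop}
For every $R$, the Laurent expansion of $\OO(C\setminus D)$ gives a bijection from
the isomorphism classes of objects of $\Ut(R)$ with compatible parameters to
$ASG^{ns}(R)$. It preserves $W$ and commutes with base change. An automorphism
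preserving the parameters is trivial.
\end{prop}

\begin{proof}
Whenever $C\setminus D$ is affine, the complex
$[\OO(\infty D)\to\OO(\infty D)/\OO(kD)]$ is an acyclic resolution of $\OO(kD)$.
Therefore
\begin{equation}\label{coh-eq}
\mathbf{R}\Gamma(C,\OO(kD))=[\,\OO(C\setminus D)\to\HH/t^{-k}\HH_{\ge0}\,].
\end{equation}
This applies to objects of $\Ut(R)$, since $D$ is ample. The cases $k=0,1$ show
that the expansion map is injective, and that its image $\cA$ is a point of
$ASG^{ns}(R)$ with the same $W$. Also $F_k=H^0(\OO(kD))$, so by ampleness
$$C=\Proj\RR,\qquad \RR:=\bigoplus_{k\ge0}F_kz^k\sub\HH[z].$$
An automorphism preserving the parameters acts trivially on $\RR$, hence on $C$.

Conversely, given $\cA\in ASG^{ns}(R)$, define $C$ by this formula. The algebra
$\RR/z\RR=\gr\cA$ is finitely presented: by \eqref{gr-eq} it is generated in
degrees $\le3$ and is defined over a Noetherian subring of $R$. As $z$ is a
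nonzerodivisor of positive degree, $\RR$ is finitely presented too. Thus $C$ is
flat, proper and finitely presented, and its formation commutes with base change.

Choose $f\in F_2$ and $h\in F_3$ with leading terms $x^2$ and $x^3$. Then $C$ is
covered by the chart $\Spec\cA$, where $z\neq0$, and the chart $\Spec Q$, where
$fhz^5\ne0$. Here
$$Q=\bigcup_k(fh)^{-k}F_{5k}=\cA[(fh)^{-1}]\cap\HH_{\ge0}.$$
The element $u=f/h$ is a unit of $\cA[(fh)^{-1}]$ and generates the ideal
$t\HH_{\ge0}$. Hence $Q\cap t\HH_{\ge0}=uQ$. Moreover $Q/uQ=R^n$, because
$F_5/F_4=R^n$. So the $u$-adic completion of $Q$ is $\HH_{\ge0}$.

Since $(fh)^{-1}$ is a unit multiple of $u^5$ in $Q$, the complement of $\Spec\cA$
is the Cartier divisor $D=\{u=0\}$. We have just seen that it consists of $n$
disjoint sections $p_i$ with formal parameters $t_i$. The same holds on all
fibers, so $C$ is smooth along $D$.

If $R$ is a field, then $\RR\sub\HH[z]$ is reduced with linear Hilbert polynomial,
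so $C$ is reduced of dimension $1$. By \eqref{coh-eq} we have $h^0(\OO)=1$,
$h^1(\OO)=g$ and $h^1(\OO(D))=0$. The divisor $D$ has affine complement, so it
meets every component and is ample.

Thus, for any $R$ we obtain an object of $\Ut(R)$ with parameters, and its
subalgebra is $\cA$. If $\cA$ came from a curve, we recover that curve with its
points and parameters, since these are encoded by the embedding
$Q\sub\HH_{\ge0}$.
\end{proof}

\subsection{Canonical parameters}\label{param-sec}

\begin{lem}\label{param-lem}
In the three cases of Theorem A, the objects of $\pi^{-1}(U_S)(R)$ carry canonical
compatible parameters, preserved by isomorphisms and by base change.
\end{lem}

\begin{proof}
Put $d_i=2$ for $i\in S$ and $d_i=1$ otherwise. Since $W\oplus R^S=R^n$, formula
\eqref{gr-eq} gives a function $f_i\in H^0(\OO(D_S+p_i))$ with leading term
$v_i^{d_i}$ at $p_i$, unique up to an additive constant. As $d_i$ is invertible,
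there is a unique compatible parameter $\tau_i$ with $f_i=\tau_i^{-d_i}$. It
remains to fix the constants.

Let $n\ge2$. For $l\in S$, replacing $f_l$ by $f_l+c$ replaces $\tau_l^{-1}$ by
$$\tau_l^{-1}(1+c\tau_l^2)^{1/2}=\tau_l^{-1}+O(\tau_l).$$
For $l\ne i$, the function $f_i$ has at most a simple pole at $p_l$, and no pole
if $l\notin S$. So the constant term of its expansion in $\tau_l$ does not depend
on the choice of $f_l$. We normalize $f_i$ by making this term zero for
$l\equiv i+1\pmod n$.

Let $n=g=1$. There is a unique $h\in H^0(\OO(3p_1))$ with an expansion of the form
$\tau_1^{-3}+\alpha\tau_1^{-1}+O(\tau_1)$. Replacing $f_1$ by $f_1+c$ keeps $h$
and replaces $\alpha$ by $\alpha-3c/2$. We normalize $f_1$ by $\alpha=0$.
\end{proof}

\begin{thm}\label{moduli-thm}
In the three cases of Theorem A, each $\pi^{-1}(U_S)$ is an affine scheme of
finite type over the base. The part $ASG_S$ of $ASG^{ns}$ lying over $U_S$ is a
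trivial $\fG$-torsor over it.
\end{thm}

\begin{proof}
Let
$$N=t_1R[[t_1]]\oplus\bigoplus_{i\ge2}R[[t_i]]\oplus\bigoplus_{i\in S}Rt_i^{-1}.$$
Then $ASG_S(R)$ is the set of subalgebras $\cA$ with $\cA\oplus N=\HH$. A
submodule complementary to $N$ has a unique basis of elements $t_i^k+\nu_{ik}$,
with $\nu_{ik}\in N$, indexed by the monomials $t_i^k\notin N$. The conditions
$1\in\cA$ and $\cA\cdot\cA\sub\cA$ are polynomial equations in the coefficients of
the $\nu_{ik}$. So $ASG_S$ is an affine scheme.

By Lemma \ref{param-lem} and Proposition \ref{krich-prop}, the objects of
$\pi^{-1}(U_S)$ have no nontrivial automorphisms, and
$ASG_S\simeq\fG\times\pi^{-1}(U_S)$. Thus $\pi^{-1}(U_S)$ is the fiber over $1$ of
a morphism of affine schemes $ASG_S\to\fG$. Hence it is an affine scheme, say
$\Spec\Gamma$.

The universal curve is finitely presented. By the usual limit theorems
\cite[\S\S8, 9, 11]{EGA}, it descends to an object of $\pi^{-1}(U_S)$ over a
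finitely generated subalgebra $\Gamma_0\sub\Gamma$. This object is classified by a
map $\Gamma\to\Gamma_0$ whose composition with the inclusion into $\Gamma$ is the
identity. Hence $\Gamma=\Gamma_0$.
\end{proof}

Theorem A follows, since the cells $U_S$ cover the Grassmannian and
$H^1(\OO(D_S))=R^n/(W+R^S)$.

\section{Moduli of $A_\infty$-structures}

In this section $R$ is any commutative ring and $W\in G(n-g,n)(R)$. We write
$\hom$ for complexes of morphisms and $\Hom^*$ for their cohomology.

\subsection{Minimal models and twisted complexes}\label{gen-sec}

The material here is standard (see \cite{Kad,Pet} and \cite[Ch.\ I]{Sei}). We
recall the arguments because $R$ need not be a field.

A {\it marked category} is a strictly unital $A_\infty$-category $\BB$ with $n+1$
objects, together with an isomorphism $H^*\BB\simeq E_W$. We also regard $\BB$ as
an $A_\infty$-algebra. Let $K\sub E_W$ be the span of the identities. A cochain of
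arity $d$ on $E_W$ is {\it normalized} if it comes from a $K$-bimodule map on
$(E_W/K)^{\ot_Kd}$. A minimal structure is normalized if all $m_d$ with $d\ge3$
are, that is, if it is a strictly unital $A_\infty$-category. A normalized
morphism is a strictly unital $A_\infty$-functor.

\begin{lem}\label{standard-lem}
(i) For a marked category $\BB$ there exist a minimal structure $m$ on $E_W$ and
an $A_\infty$-morphism $F:(E_W,m)\to\BB$ inducing the marking. The gauge class
$[\BB]$ of $m$ is unique. If $\BB$ is a dg-category, then $m$ and $F$ can be
chosen normalized.

\noindent
(ii) Every gauge class contains a normalized structure. Any two normalized
structures in the same class are related by a normalized gauge equivalence.

\noindent
(iii) Let $\BB$ and $\BB'$ be marked full subcategories of an $A_\infty$-category,
with objects $X_a$ and $X'_a$. Suppose that closed morphisms $f_a:X_a\to X'_a$ of
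degree $0$ induce quasi-isomorphisms
$$\hom(X_a,X_b)\to\hom(X_a,X'_b)\leftarrow\hom(X'_a,X'_b)$$
which match the markings. Then $[\BB]=[\BB']$.
\end{lem}

\begin{proof}
Recall that an $A_\infty$-morphism $F$ can be moved by an arbitrary homotopy. A
homotopy $h$ of arity $d$ keeps $F_j$ for $j<d$ and adds $\pm m_1h$ to $F_d$. If
$F$ is a gauge equivalence, the first change is in $F_{d+1}$ and equals
$\pm\delta h$, where $\delta$ is the Hochschild differential.

(i) Existence is Kadeishvili's theorem, which holds over $R$ when the cohomology
is projective \cite{Kad,Pet}. His recursion produces a cocycle-valued map of arity
$d$ from the earlier terms, and writes it as $F_1m_d\pm m_1F_d$. For a
dg-category, start with a $K$-bimodule map $F_1$ preserving the identities, and
take $F_2$ normalized. The maps produced for $d\ge3$ are then normalized, so $m_d$
and $F_d$ can be chosen normalized.

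For uniqueness, let $(m',F')$ be another choice, with $F_j=F'_j$ for $j<d$. The
equations for a morphism give $m_j=m'_j$ for $j\le d$, and show that $F_d-F'_d$ is
cocycle-valued. By projectivity, $F_d-F'_d=F_1f+m_1h$, with $f=0$ if $d=1$.
Changing $(m',F')$ by the gauge transformation with component $f$ and by the
homotopy $\pm h$, we achieve $F_d=F'_d$. This process stabilizes in each arity.

(ii) Since $K$ is separable over $R$, the normalized cochains form a
quasi-isomorphic subcomplex of the Hochschild complex. So a cochain with
normalized coboundary is itself normalized up to a coboundary.

If $m_3,\ldots,m_{d-1}$ are normalized, then so is $\delta m_d$, by the
$A_\infty$-identity. Hence a gauge transformation of arity $d-1$ normalizes $m_d$.
Similarly, let $f$ be a gauge equivalence between normalized structures, with
$f_2,\ldots,f_{d-1}$ normalized. Then $\delta f_d$ is normalized, so a homotopy of
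arity $d-1$ normalizes $f_d$. Both processes stabilize in each arity.

(iii) Consider the cones of the $f_a$, with only those morphisms that have no
component $X'_a\to X_b[1]$. This category projects strictly onto $\BB$ and onto
$\BB'$. Up to shift, the kernels are the cones of the two given
quasi-isomorphisms. So both projections are quasi-isomorphisms, and (i) applies.
\end{proof}

For a normalized structure $m$, let $\Tw$ be the $A_\infty$-category of twisted
complexes over $(E_W,m)$, where we allow countably many summands. A morphism is a
matrix with finitely many nonzero entries on each summand of the source. We
require that the summands can be given levels in $\Z_{\ge0}$ which the
differential strictly lowers.

With these conventions, all sums in the usual formulas \cite[Sec.\ 3]{Sei} are
finite on each summand, so the formulas apply unchanged. In particular, $\Tw$ is
strictly unital and has shifts and cones, and $H^0\Tw$ is triangulated. A strictly
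unital functor from $(E_W,m)$ to complexes of quasicoherent sheaves extends to
$\Tw$ by taking total complexes. The extension preserves cones and increasing
unions of subcomplexes.

\subsection{A dg-model for the $A_\infty$-structure of a curve}\label{dg-sec}

Let $(C,p_\bullet,v_\bullet)\in\Ut(R)$ lie over $W$. Choose compatible parameters
$t_i$, and let $\cA\sub\HH$ be the corresponding subalgebra. Put
$\LL=\OO(\infty D)$, $\II_i=\OO(\infty p_i)/\OO$ and $\II=\bigoplus_i\II_i$. The
evident short exact sequences give exact triangles
\begin{equation}\label{triangles-eq}
\OO\xrightarrow{\eps}\LL\xrightarrow{q=(q_i)}\II\xrightarrow{\del}\OO[1],
\qquad
\OO_{p_i}\xrightarrow{\iota_i}\II_i\xrightarrow{t_i}\II_i\to\OO_{p_i}[1],
\end{equation}
where $\iota_i(1)=v_i$. For a quasicoherent sheaf $\FF$, the resolution
$[\OO(-p_i)\to\OO]$ of $\OO_{p_i}$ gives
\begin{equation}\label{ext-eq}
\mathbf{R}\mathcal{H}om(\OO_{p_i},\FF)=[\FF\to\FF(p_i)].
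\end{equation}
The cohomology sheaves of this complex live on the affine scheme $p_i$, so their
sections are the groups $\Ext^*(\OO_{p_i},\FF)$.

Let $A_i:\OO\to\OO_{p_i}$ be the restriction map, and let $B_i=\del\iota_i$. By
\eqref{ext-eq}, the elements $B_i$ and $A_iB_i$ are bases of
$\Ext^*(\OO_{p_i},\OO)$ and $\Ext^1(\OO_{p_i},\OO_{p_i})$. Also $B_iA_i$ is the
coboundary of $v_i$ in $H^1(\OO)=R^n/W$. This is the identification
$\Ext^*(G,G)=E_W$. By definition, $\mu(C,p_\bullet,v_\bullet)$ is the class of the
marked dg-category formed by injective resolutions of the summands of $G$.

\begin{defi}
Let $\Lambda(\cA)$ be the $R$-linear category with objects $L,I_1,\ldots,I_n$, in
which
$$\End(L)=\cA,\qquad \Hom(L,I_i)=R((t_i))\,q_i,\qquad \End(I_i)=R[[t_i]].$$
All other morphisms are zero, and composition is multiplication of series. Let
$\DD(\cA)$ be the dg-category whose objects are the following $n+1$ complexes over
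$\Lambda(\cA)$, placed in degrees $0$ and $1$:
$$[\,L\xrightarrow{q}\textstyle\bigoplus_iI_i\,],\qquad
[\,I_i\xrightarrow{t_i}I_i\,].$$
\end{defi}

\begin{lem}\label{sheaf-lem}
(i) The sheaves $\LL,\II_1,\ldots,\II_n$, with all maps between them, form the
category $\Lambda(\cA)$.

\noindent
(ii) For $X\in\DD(\cA)$ and any finite complex $Z$ over $\Lambda(\cA)$, the map
$\Hom^*(X,Z)\to\Ext^*_C(X,Z)$ is bijective.
\end{lem}

\begin{proof}
(i) As $\LL$ is the direct image of $\OO_{C\setminus D}$, we have $\End(\LL)=\cA$
and $\Hom(\II_i,\LL)=0$. The sheaf $\II_i$ is the $R[[t_i]]$-module
$R((t_i))/R[[t_i]]$ placed at $p_i$, so its endomorphism ring is $R[[t_i]]$.
Finally,
$$\Hom(\LL,\II_i)=\varprojlim_k\Hom(\OO(kD),\II_i)
=\varprojlim_kR((t_i))/t_i^kR[[t_i]]=R((t_i)).$$

(ii) We may assume that $Z$ is $\LL$ or $\II_j$. If $X$ is the resolution of
$\OO$, the left side is $\cA$ or $R((t_j))/R[[t_j]]$, respectively. This is
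$H^*(C,Z)$. If $X$ is the resolution of $\OO_{p_i}$, we use \eqref{ext-eq}. Both
sides are $R\iota_i$ for $Z=\II_i$, and both vanish otherwise.
\end{proof}

Thus $\DD(\cA)$ is a marked category. Lemma \ref{standard-lem}(iii), applied to
the maps into injective resolutions, gives
\begin{equation}\label{model-eq}
\mu(C,p_\bullet,v_\bullet)=[\DD(\cA)].
\end{equation}
The marking can be described without the curve. Indeed, the triangles
\eqref{triangles-eq} are the images of the standard triangles of our two-term
complexes, and
\begin{equation}\label{marking-eq}
B_i=\del\iota_i,\qquad \iota_iA_i=(t_i^{-1}q_i)\,\eps.
\end{equation}
The second equation determines $A_i$, since $\Ext^{-1}(\OO,\II_i)=0$. By Lemma
\ref{sheaf-lem}(ii), all of this holds in the homotopy category of complexes over
$\Lambda(\cA)$.

\subsection{The curve associated with an $A_\infty$-structure}\label{inverse-sec}

\begin{prop}\label{inverse-prop}
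For every normalized minimal structure $m$ on $E_W$ there is a subalgebra
$\cA(m)\in ASG^{ns}(R)$, lying over $W$, such that $[\DD(\cA(m))]$ is the gauge
class of $m$.
\end{prop}

\begin{proof}
We reproduce the triangles \eqref{triangles-eq} in $\Tw$.

\medskip\noindent
{\bf Step 1. The objects $I_i$.}
Let $V=R((t))/R[[t]]$, where $t$ is now a single variable. This is a free
$R$-module with basis $t^{-1},t^{-2},\ldots$. Define
$$I_i=(V\ot P_i,\ t\ot Y_i)
=(P_i\xleftarrow{Y_i}P_i\xleftarrow{Y_i}P_i\leftarrow\cdots).$$
The Maurer--Cartan equation holds because $E_W$ vanishes in degree $2$. Let
$\iota_i:P_i\to I_i$ be the inclusion of the first summand. The endomorphism $t$
identifies $I_i/P_i$ with $I_i$, so we have an exact triangle
$$P_i\xrightarrow{\iota_i}I_i\xrightarrow{t}I_i\to P_i[1].$$

The higher products vanish on $\hom(P_i,P_i)=R\oplus RY_i$, because $m$ is
normalized and $m_d(Y_i,\ldots,Y_i)$ has degree $2$. So, up to the sign of the
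differential, we have the following complexes in degrees $0$ and $1$:
\begin{gather*}
\hom(P_i,I_i)=[V\xrightarrow{t}V],\qquad
\hom(I_i,P_i)=[V^\vee\xrightarrow{t}V^\vee],\\
\hom(I_i,I_i)=[\End_RV\xrightarrow{[t,\,\cdot\,]}\End_RV].
\end{gather*}
Also $\hom(O,I_i)=V\ot A_i$, in degree $0$.

On $V$ the map $t$ is split surjective, with kernel $Rt^{-1}$. The map
$[t,\cdot\,]$ has kernel $R[[t]]$. It is surjective, since the equations
$t\phi(t^{-k})=\phi(t^{1-k})+\psi(t^{-k})$ can be solved for $\phi$ by recursion
on $k$. Hence:
\begin{itemize}
\item[(a)] $\Hom^*(P_i,I_i)=R\iota_i$;
\item[(b)] $\Hom^*(I_i,P_i)$ lies in degree $1$, and composition with $\iota_i$
identifies it with $RY_i$;
\item[(c)] $\Hom^*(I_i,I_i)=R[[t]]$ and $\Hom^*(O,I_i)=V$ lie in degree $0$, and
the former acts on the latter in the usual way.
\end{itemize}
There are no nonzero morphisms between $P_i,I_i$ and $P_j,I_j$ for $i\ne j$.

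\medskip\noindent
{\bf Step 2. The object $L$.}
Put $I=\bigoplus_iI_i$. Let $\del\in\hom^1(I,O)$ be $B_i$ on the first summand of
each $I_i$, and zero on the other summands. It is closed for degree reasons, and
$\del\iota_i=B_i$. Its shifted cone is a twisted complex $L$ on the summands of
$O\oplus I$, with an exact triangle
\begin{equation}\label{L-eq}
O\xrightarrow{\eps}L\xrightarrow{q=(q_i)}I\xrightarrow{\del}O[1].
\end{equation}
We claim that
\begin{equation}\label{vanishing-eq}
\Hom^*(P_i,L)=0,\qquad \Hom^*(L,P_i)=0,\qquad \Hom^*(I_i,L)=0.
\end{equation}

By (a), composition with $\del$ maps $\Hom^*(P_i,I)=R\iota_i$ isomorphically onto
$\Hom^{*+1}(P_i,O)=RB_i$. This gives the first equality. By (b), composition with
$\del$ maps $\Hom^*(O,P_i)=RA_i$ isomorphically onto $\Hom^{*+1}(I,P_i)$, because
$A_i\del\iota_i=A_iB_i=Y_i$. This gives the second.

For the third, let $I_i^{(k)}\sub I_i$ consist of the first $k$ summands. The
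complexes $\hom(I_i^{(k)},L)$ are acyclic by the first equality. They form a tower
of surjections, so their limit $\hom(I_i,L)$ is acyclic.

\medskip\noindent
{\bf Step 3. Laurent series.}
Apply $\Hom^*(-,I_i)$ to \eqref{L-eq}. By (c), $\Hom^*(L,I_i)$ lies in degree $0$,
and there is an exact sequence of $R[[t]]$-modules
$$0\to R[[t]]\xrightarrow{\phi\mapsto\phi q_i}\Hom^0(L,I_i)
\xrightarrow{\ \circ\,\eps\ }V\to0.$$
Since $\Hom^*(L,P_i)=0$, the element $t$ acts bijectively on the middle term.
Inverting $t$ kills $V$, so
$$\Hom^*(L,I_i)=R((t))\,q_i.$$

Consequently, $\phi\mapsto(\phi q_i)\eps$ induces an isomorphism of
$R[[t]]$-modules $R((t))/R[[t]]\to\Hom^0(O,I_i)$. Comparing the kernels of $t$, we
find that $(t^{-1}q_i)\eps=c_i\,\iota_iA_i$ for a unit $c_i\in R$. Put
$t_i=c_it\in\End(I_i)$. Then both equations \eqref{marking-eq} hold, and $\iota_i$
and $t_i$ are still consecutive arrows of an exact triangle.

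\medskip\noindent
{\bf Step 4. The subalgebra.}
Define $\rho=(\rho_i):\Hom^0(L,L)\to\HH$ by
\begin{equation}\label{rho-eq}
q_i\,a=\rho_i(a)\,q_i .
\end{equation}
Precomposition with $a$ commutes with the action of $R[[t_i]]$, hence with that of
$R((t_i))$. Therefore $\rho$ is a homomorphism of $R$-algebras.

By \eqref{vanishing-eq}, composition with $\eps$ identifies $\Hom^*(L,L)$ with
$\Hom^*(O,L)$. Step 3 identifies $\Hom^*(O,I)$ with $\HH/\HH_{\ge0}$. So applying
$\Hom^*(O,-)$ to \eqref{L-eq} gives an exact sequence
$$0\to R\to\Hom^0(L,L)\xrightarrow{\rho}\HH/\HH_{\ge0}\xrightarrow{\del}
R^n/W\to\Hom^1(L,L)\to0.$$
By \eqref{marking-eq}, the map $\del$ sends $t_i^{-1}$ to $\del\iota_iA_i=B_iA_i$,
which is the class of the $i$th basis vector of $R^n$. In particular $\del$ is
onto, and $\Hom^*(L,L)$ lies in degree $0$. The sequence now shows that $\rho$
embeds $\Hom^0(L,L)$ in $\HH$, and that the image is a point of $ASG^{ns}(R)$
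lying over $W$. We call this image $\cA(m)$.

\medskip\noindent
{\bf Step 5. Recovering $m$.}
We have shown that the objects $L,I_1,\ldots,I_n$ have cohomology category
$\Lambda(\cA(m))$, concentrated in degree $0$. The complexes of morphisms between
them live in degrees $0$ and $1$. So every cohomology class has a unique closed
representative. Higher products of these representatives vanish, since they have
negative degree. Thus we have a strict functor $\Lambda(\cA(m))\to\Tw$ which is
fully faithful on cohomology. Taking total complexes extends it to finite
complexes over $\Lambda(\cA(m))$, with the same property.

The images of the objects of $\DD(\cA(m))$ are the shifted cones of $q$ and of the
$t_i$. So the identity maps of $L$ and the $I_i$ extend to isomorphisms of exact
triangles, which identify these images with $O$ and the $P_i$. These isomorphisms
respect $\eps$, $\del$ and $\iota_i$. By \eqref{marking-eq}, they respect $A_i$
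and $B_i$. Lemma \ref{standard-lem}(iii) now shows that $[\DD(\cA(m))]$ is the
class of $m$.
\end{proof}

It remains to check that this construction, applied to the structure of a curve,
returns that curve.

\begin{prop}\label{unique-prop}
Let $m$ be a normalized structure in the class $\mu(C,p_\bullet,v_\bullet)$. Then,
for suitable compatible parameters, the Laurent expansions of functions on
$C\setminus D$ form the subalgebra $\cA(m)$.
\end{prop}

\begin{proof}
By \eqref{model-eq} and Lemma \ref{standard-lem}(i),(ii), there is a strictly
unital functor from $(E_W,m)$ to complexes of quasicoherent sheaves on $C$ which
induces the identification $E_W=\Ext^*(G,G)$. It extends to an exact $R$-linear
functor $\Phi$ from $H^0\Tw$ to the derived category of $C$. This functor is fully
faithful on finite twisted complexes. We mark the arrows of \eqref{triangles-eq}
with a superscript $C$.

The object $\Phi(I_i)$ is a union of iterated extensions of $\OO_{p_i}$, so it is a
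quasicoherent sheaf supported at $p_i$. Hence $\FF=\Phi(L)$ is a quasicoherent
sheaf, with an exact sequence
$$0\to\OO\to\FF\to\textstyle\bigoplus_i\Phi(I_i)\to0.$$
Now $L$ is a union of finite twisted complexes, and $\Ext^*(G,-)$ commutes with
direct limits of quasicoherent sheaves. Thus $\Phi$ is bijective on $\Hom^*(O,L)$
and on $\Hom^*(P_i,L)=0$.

By \eqref{ext-eq}, the maps $\FF\to\FF(p_i)$ are therefore isomorphisms, so
$\FF=\FF\ot\LL$. Tensoring the above sequence with the flat sheaf $\LL$ gives
$\FF=\LL$, compatibly with the maps from $\OO$. It follows that
$\Phi(I_i)=\II_i$, and that $\Phi$ takes $\eps,q,\del$ to $\eps^C,q^C,\del^C$.
Moreover $\Phi(\iota_i)=\iota_i^C$, because both maps give $B_i$ when composed
with $\del^C$, and $\Hom(\OO_{p_i},\LL)=0$.

By Lemma \ref{sheaf-lem}(i), $s_i=\Phi(t_i)$ is a power series at $p_i$, and
$\Phi(t_i^{-1}q_i)=\phi_iq_i^C$ for a Laurent series $\phi_i$ with $s_i\phi_i=1$.
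Applying $\Phi$ to \eqref{marking-eq}, we see that $\phi_i$ has polar part $v_i$.
So $s_i$ is a formal parameter compatible with $v_i$.

An $R$-algebra map $R[[t_i]]\to R[[s_i]]$ taking $t_i$ to $s_i$ is given by
substitution. Hence $\Phi(\psi(t_i)q_i)=\psi(s_i)q_i^C$ for every Laurent series
$\psi$. Applying $\Phi$ to \eqref{rho-eq} now shows that the function
$\Phi(a)\in\End(\LL)=\OO(C\setminus D)$ has expansion $\rho(a)$ in the parameters
$s_i$. Every function on $C\setminus D$ is of this form, since $\Phi$ is bijective
on $\Hom^0(O,L)\simeq\Hom^0(L,L)$.
\end{proof}

\subsection{The isomorphism of moduli spaces}\label{proof-sec}

\begin{thm}\label{ainf-thm}
For all $R$ and $W$, the map $\mu$ is a bijection from isomorphism classes of
curves over $W$ to gauge classes on $E_W$. It commutes with base change and with
the action of $\G_m^n$. In the three cases of Theorem A it induces an isomorphism
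$\Ut\simeq\MM_\infty$ over $G(n-g,n)$.
\end{thm}

\begin{proof}
Given a gauge class, choose a normalized representative $m$. By Proposition
\ref{krich-prop}, the subalgebra $\cA(m)$ comes from a curve. By \eqref{model-eq}
and Proposition \ref{inverse-prop}, $\mu$ takes this curve to the class of $m$. By
Propositions \ref{unique-prop} and \ref{krich-prop}, every curve with this
property is isomorphic to it. So $\mu$ is bijective.

For a ring map $R\to R'$, the natural dg-functor
$\DD(\cA)\ot R'\to\DD(\cA\ot R')$ preserves the equations \eqref{marking-eq}. Hence
the base change of a minimal model of $\DD(\cA)$ is a minimal model of
$\DD(\cA\ot R')$. So $\mu$ commutes with base change.

An element $\la\in\G_m^n$ replaces $v_i$ by $\la_i^{-1}v_i$, and hence $W$ by
$\la W$. It does not change $\mathbf{R}\End(G)$ or the $A_i$, and it divides the
classes $\del\iota_i$ by $\la_i$. So it transports the $A_\infty$-structure along
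the isomorphism $E_W\to E_{\la W}$ given by $A_i\mapsto A_i$,
$B_i\mapsto\la_iB_i$.

Finally, in the three cases of Theorem A, $\Ut$ is a scheme, affine of finite type
over $G(n-g,n)$. Its functor of points agrees with the functor of gauge classes on
all affine schemes. Hence it is the Zariski sheafification $\MM_\infty$ of that
functor. The result is the same if one uses only coverings pulled back from
$G(n-g,n)$, as in \cite[Sec.\ 2.2]{P}. Indeed, for a scheme $T$ over an affine open
subset of $G(n-g,n)$, each of the two functors takes the same value on $T$ as on
$\Spec\OO(T)$.
\end{proof}

\begin{rem}
The characteristic entered only through Lemma \ref{param-lem}. So Theorems A and B
hold over $\Z$ above any open subset of $G(n-g,n)$ on which canonical parameters
exist locally. For example, let $n\ge g+2$, and consider the open set of $W$
contained in no coordinate hyperplane. Near each of its points, and for each $i$,
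we can choose a subset $S$ with $i\notin S$ and $W\in U_S$, and an index
$l\notin S\cup\{i\}$. Let $f_i\in H^0(\OO(D_S+p_i))$ be the function with polar
part $v_i$ at $p_i$ that vanishes at $p_l$. Then $1/f_i$ is a canonical parameter.
This confirms the expectation stated in the closing remark of the November 2015
arXiv version of \cite{P}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} L.~Angeleri H\"ugel, D.~Kussin, {\it Large tilting sheaves over
weighted noncommutative regular projective curves}, arXiv:1508.03833.

\bibitem{AS} L.~Angeleri H\"ugel, J.~S\'anchez, {\it Tilting modules arising from
ring epimorphisms}, Algebr. Represent. Theory 14 (2011), 217--246.

\bibitem{BL} D.~Badulin, V.~Levashev, {\it Algebraic Krichever correspondence},
arXiv:2612.47624.

\bibitem{CX} H.~Chen, C.~Xi, {\it Stratifications of derived categories from
tilting modules over tame hereditary algebras}, arXiv:1107.0444.

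\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Kad} T.~Kadeishvili, {\it On the homology theory of fibre spaces},
Russian Math. Surveys 35:3 (1980), 231--238.

\bibitem{LPer} Y.~Lekili, T.~Perutz, {\it Arithmetic mirror symmetry for the
2-torus}, arXiv:1211.4632.

\bibitem{MP} J.~M.~Mu\~noz Porras, F.~J.~Plaza Mart\'{\i}n, {\it Equations of the
moduli of pointed curves in the infinite Grassmannian}, arXiv:alg-geom/9711022.

\bibitem{Pet} D.~Petersen, {\it A closer look at Kadeishvili's theorem}, Higher
Structures 4:2 (2020), 211--221.

\bibitem{P-ainf} A.~Polishchuk, {\it Moduli of curves as moduli of
$A_\infty$-structures}, arXiv:1312.4636.

\bibitem{P-krich} A.~Polishchuk, {\it Moduli of curves, Gr\"obner bases, and the
Krichever map}, arXiv:1509.07241.

\bibitem{P} A.~Polishchuk, {\it Moduli of curves with nonspecial divisors and
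relative moduli of $A_\infty$-structures}, J. Inst. Math. Jussieu 18 (2019),
1295--1329; arXiv:1511.03797.

\bibitem{P-sph} A.~Polishchuk, {\it $A_\infty$-structures associated with pairs of
$1$-spherical objects and noncommutative orders over curves}, arXiv:1805.11727.

\bibitem{SW} G.~Segal, G.~Wilson, {\it Loop groups and equations of KdV type},
Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{Sei} P.~Seidel, {\it Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, Z\"urich, 2008.

\end{thebibliography}

\end{document}
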